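\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
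\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ratmap}{\dashrightarrow}

\title[Threefolds with many Mori fiber structures]{$\mathbb{Q}$-Fano threefolds with 70 and with 336 birational Mori fiber structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $\mbQ$-Fano threefolds whose birational Mori fiber structures are exactly $70$ $\mbQ$-Fano threefolds. We also construct terminal $\mbQ$-factorial sextic double solids with exactly $336$ birational Mori fiber structures, and threefolds with exactly $462$, all of which are del Pezzo fibrations. In each case the structures correspond to the pairs of opposite vertices of an explicit polytope.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mbC$. Two Mori fiber spaces $V/T$ and $V'/T'$ are {\it square equivalent} if there is a birational map $V \ratmap V'$ which covers a birational map $T \ratmap T'$ and is an isomorphism on the generic fibers. For $\mbQ$-Fano varieties (normal, projective, terminal and $\mbQ$-factorial, with $-K$ ample and Picard number one) this means isomorphism. The {\it birational Mori fiber structures} of a variety are the square equivalence classes of Mori fiber spaces birational to it. Their number is also called the pliability.

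This number is one for nonsingular quartic threefolds and for quasismooth anticanonically embedded $\mbQ$-Fano threefold hypersurfaces \cite{IM,CPR,CP}. It is two for the threefolds of \cite{CM,CG,Okada2}, and lower bounds for further singular hypersurfaces are given in \cite{Campo}. Few larger finite values have been determined. The first was found by Okada.

\begin{Thm}[\cite{Okada}] \label{thm:okada}
For general $a_6,b_6,c_8 \in \mbC[x_0,x_1,z]$, the hypersurface
\[
(y_0^2y_1^2+y_0a_6+y_1b_6+c_8=0) \subset \mbP(1,1,2,2,3)
\]
has exactly three birational Mori fiber structures, all $\mbQ$-Fano threefolds.
\end{Thm}

The largest finite value that we know of in the literature on complex $\mbQ$-Fano threefolds is due to Sarikyan.

\begin{Thm}[\cite{Sar}]
There is a Fano--Enriques threefold with exactly nine birational Mori fiber structures.
\end{Thm}

Our purpose is to obtain much larger values. We start from the observation that the three varieties of Theorem \ref{thm:okada} can all be written as
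\begin{equation} \label{eq:shape}
uv=g, \qquad s^2+c+ua+vb=0.
\end{equation}
Here $c=c_8$, the product $agb=a_6b_6s$ is fixed, and $g$ is one of its three factors. We study \eqref{eq:shape}, with other weights, when the product has many factors. Let $R=\mbC[x,y,z]$ be graded as in the following table, and let the forms $g_i$ be pairwise distinct.
\[
\begin{array}{c|c|c|l}
\text{Family} & \deg (x,y,z) & d & \text{factors} \\ \hline
1 & (1,2,3) & 10 & g_0=y, \quad g_i=z-\lambda_ixy-\mu_ix^3 \ \ (1\le i\le 6) \\
2 & (1,1,2) & 6 & g_0=z, \quad g_i=y-\lambda_ix \ \ (1\le i\le 10) \\
3 & (1,1,2) & 6 & g_i=y-\lambda_ix \ \ (1\le i\le 12)
\end{array}
\]
Let $c\in R_d$, and let $s$ be a variable of degree $d/2$.

\begin{Thm} \label{mainthm}
Choose the $g_i$ general, and then choose $c$ general.
\begin{enumerate}
\item In Family $1$, substitute $y=uv$. Then
\[
(s^2+c+ug_1g_2g_3+vg_4g_5g_6=0)\subset \mbP(1_x,1_u,1_v,3_z,5_s)
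\]
is a $\mbQ$-Fano threefold with exactly $70$ birational Mori fiber structures. All are $\mbQ$-Fano hypersurfaces of degree $10$: there are $10$ in $\mbP(1,1,1,3,5)$ and $60$ in $\mbP(1,1,2,2,5)$.
\item In Family $2$, substitute $z=uv$. Then the sextic double solid
\[
(s^2+c+ug_1\cdots g_5+vg_6\cdots g_{10}=0)\subset \mbP(1_x,1_y,1_u,1_v,3_s)
\]
is a $\mbQ$-Fano threefold with exactly $336$ birational Mori fiber structures: $126$ sextic double solids and $210$ del Pezzo fibrations of degree $1$ over $\mbP^1$.
\item In Family $3$, the threefold
\[
(t^2+(s^2+c)t+g_1\cdots g_{12}=0)\subset\mbP(1_x,1_y,2_z,3_s,6_t)
\]
has exactly $462$ birational Mori fiber structures. All are del Pezzo fibrations of degree $1$ over $\mbP^1$.
\end{enumerate}
In each case the birational automorphism group is $(\mbZ/2\mbZ)^2$.
\end{Thm}

The generality that we need is stated in Condition \ref{cond} and Definition \ref{def:sym}. As in \cite{Okada}, symmetries of the equation identify some of the structures, and Theorem \ref{thm:orbits} gives the count in that case too. We do not know whether $70$ and $336$ are the largest possible values in their respective settings, or whether the finite values are bounded.

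The proof does not use the classification of divisorial extractions over non-quotient singular points. We minimize the degree of a movable linear system over all our models, and we control the singular points by induction on the number of factors in their local equations.

\section{Maximal centers}

Let $X$ be a normal threefold and $D$ an effective $\mbQ$-divisor, or a multiple $\frac1n\mcM$ of a movable linear system, with $K_X$ and $D$ both $\mbQ$-Cartier. A {\it maximal center} of $(X,D)$ is the center of an exceptional divisor over $X$ whose discrepancy with respect to $(X,D)$ is negative. The pair is canonical if it has no maximal center. We use the following known results.

\begin{Lem} \label{lem:known}
Let $\msp\in X$ be a point.
\begin{enumerate}
\item If $X$ is nonsingular at $\msp$ and $\mult_{\msp}D\le1$, then $(X,D)$ is canonical near $\msp$.
\item {\rm (Kawamata \cite{Kaw}.)} Let $\msp$ be a terminal quotient point of type $\frac1r(1,a,r-a)$, and let $E$ be the exceptional divisor of the blowup with these weights. If $\ord_ED\le 1/r$, then $(X,D)$ is canonical near $\msp$.
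\item {\rm (Inversion of adjunction \cite{Kk}.)} Let $X$ and a divisor $E\not\subset\operatorname{Supp}D$ be nonsingular at $\msp$. If $(E,D|_E)$ is log canonical at $\msp$, then so is $(X,E+D)$. This holds in any dimension. In particular, no maximal center of $(X,D)$ contained in $E$ passes through $\msp$.
\item {\rm (\cite{Corti2}, \cite[Chapter 2]{Puk}.)} If a nonsingular point $\msp$ is a maximal center of $(X,\frac1n\mcM)$, then $\mult_{\msp}(M_1\cdot M_2)>4n^2$ for general $M_1,M_2\in\mcM$.
\end{enumerate}
\end{Lem}

The next lemma is a form of an inequality of Pukhlikov \cite{Puk98} and Corti \cite{Corti2}.

\begin{Lem} \label{lem:PC}
Let $\msp\in X$ be a nonsingular point, $F$ a prime divisor through $\msp$, and $G$ an exceptional divisor with center $\msp$. Suppose that $\ord_G\mcM=n(a_G(K_X)+\kappa\ord_GF)$ with $\kappa\ge0$. Write $M_1\cdot M_2=B^h+B^v$, where $B^v$ is the part supported in $F$. If $\mult_{\msp}B^h\le4n^2$, then
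\[
\mult_{\msp}B^h+\mult_{\msp}B^v\ge4(1+\kappa)n^2.
\]
\end{Lem}

\begin{proof}
Denote the two multiplicities by $m^h$ and $m^v$. Extract $G$ by successively blowing up its centers. Let $m_i$ be the multiplicity of $\mcM$ along the $i$-th center, and $p_i$ the number of paths from the last vertex to the $i$-th in the graph of this sequence. Let $\Sigma_0$, $\Sigma_1$ and $\Sigma'$ be the sums of the $p_i$ over the centers which are, respectively, points, curves, and points on the proper transform of $F$. Then $a_G(K_X)=2\Sigma_0+\Sigma_1$, $\ord_G\mcM=\sum p_im_i$ and $\ord_GF\ge\Sigma'>0$. The counting of multiplicities \cite[Chapter 2]{Puk} gives the first inequality in
\[
\Sigma_0m^h+\Sigma'm^v\ge\sum p_im_i^2\ge
n^2\frac{(2\Sigma_0+\Sigma_1+\kappa\Sigma')^2}{\Sigma_0+\Sigma_1}\ge4n^2(\Sigma_0+\kappa\Sigma').
\]
Hence $m^v-4\kappa n^2\ge(\Sigma_0/\Sigma')(4n^2-m^h)\ge4n^2-m^h$.
\end{proof}

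\section{Preliminaries}

\subsection{The varieties}

Let $N$ be the index set of the $g_i$, and put $e_i=\deg g_i$. For $I\subset N$ we set
\[
g_I=\prod_{i\in I}g_i,\qquad r_I=d-\deg g_I .
\]
The product $\Phi=g_N$ has degree $2d$. We define $Z=\Proj S$, where
\[
S=R[s,t,t']/(tt'-\Phi,\ t+t'+s^2+c),\qquad \deg t=\deg t'=d.
\]
The divisor $(g_i=0)$ on $Z$ has two components, $D_i=(g_i=t=0)$ and $D'_i=(g_i=t'=0)$. Let $\nu_i$ and $\nu_i'$ be the corresponding valuations of the fraction field of $S$. Both take the value $1$ on $g_i$, and
\[
\nu_i(t)=\nu_i'(t')=1,\qquad \nu_i(t')=\nu_i'(t)=0.
\]

A {\it triple} $\pi=(I,k,J)$ is a partition $N=I\sqcup\{k\}\sqcup J$, where $I$ or $J$ may be empty. The elements $u=u_I=t/g_I$ and $v=v_J=t'/g_J$ have degrees $r_I$ and $r_J$, which need not be positive. They satisfy
\begin{equation} \label{eq:cone}
uv=g_k,\qquad s^2+c+ug_I+vg_J=0.
\end{equation}
Let $C_\pi=\Spec R_\pi\subset\mbA^6$ be defined by \eqref{eq:cone}. It coincides with $\Spec S$ over $(\Phi\ne0)$.

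\subsection{Generality conditions and their consequences}

\begin{Cond} \label{cond}
\begin{enumerate}
\item The polynomial $c$ contains $y^5$ and $xz^3$ in Family 1, and contains $z^3$ in Families 2 and 3.
\item Every $C_\pi$ is nonsingular outside $(x=y=z=s=0)$.
\item $\Cl(Z)$ is generated by $A=(x=0)$ and the $D_i$.
\item In Families 2 and 3, for each $i\ge1$, the coefficients of $c(1,\lambda_i,z)=c_0z^3+c_1z^2+c_2z+c_3$ satisfy
\[
c_3\ne0,\qquad c_1^2\ne3c_0c_2,\qquad c_1^3\ne27c_0^2c_3.
\]
\end{enumerate}
\end{Cond}

By (2), the hypersurface $\Spec S$ is nonsingular in codimension one. Thus $Z$ is normal and (3) makes sense.

\begin{Prop} \label{prop:general}
For fixed $g_i$, a general $c$ satisfies Condition \ref{cond}.
\end{Prop}

\begin{proof}
This is clear for (1) and (4). For (2), apply the Bertini theorem on the nonsingular variety $(uv=g_k)$ to the span of $R_d$, $s^2$ and $ug_I+vg_J$, and then rescale $s$. In Families 2 and 3 the base locus lies in $(x=y=z=s=0)$. In Family 1 it lies in $(x=y=s=0)$. At a point of this set with $z\ne0$, the first equation of \eqref{eq:cone} has nonzero differential and zero $x$-derivative. The second has nonzero $x$-derivative, because $c$ contains $xz^3$. This proves (2).

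For (3) we use the Lefschetz theorem of \cite[Part II, 1.2]{GM}: if a nonsingular connected fourfold $U$ maps to a projective space with finite fibers, and $U'$ is the inverse image of a general hyperplane, then $\pi_m(U')\to\pi_m(U)$ is bijective for $m\le2$ and surjective for $m=3$. Set $x=1$ and $U=\mbA^3_{y,z,s}\times\mbC^*_t$, and take the map given by $R_d$, $s^2$, $t$ and $\Phi/t$. After rescaling $s$, $t$ and the equation, $U'$ becomes $Z\setminus(xt=0)$ for a general $c$. Therefore $H^1(U',\mbQ)=\mbQ$ and $H^2(U',\mbZ/m)=0$ for all $m$.

The first Betti number of a nonsingular compactification of $U'$ is even and at most $1$. So it is zero, and $\Pic U'$ is finitely generated. The Kummer sequence shows that $\Pic U'$ is divisible, hence trivial. Thus $\Cl(Z)$ is generated by the components of $(xt=0)$. These are the $D_i$ and $A$, since $ts^2+t^2+ct+\Phi$ is irreducible modulo $x$.
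\end{proof}

From now on Condition \ref{cond} is assumed.

\begin{Lem} \label{lem:cone}
Each $C_\pi$ is a normal fourfold. The components of $(\Phi=0)\subset C_\pi$ correspond to the valuations $\nu_i$ for $i\in I\cup\{k\}$ and $\nu'_j$ for $j\in J\cup\{k\}$. The divisors of $u$ and $v$ are prime and correspond to $\nu_k$ and $\nu_k'$.
\end{Lem}

\begin{proof}
The locus $(u=0)$ is given by $g_k=s^2+c+vg_J=0$. It is an irreducible threefold which dominates $(g_k=0)\subset\Spec R[s]$, and $t$ vanishes on it. For $i\in I$, the same holds for $(g_i=0,\ v\ne0)$ with $g_i$ in place of $g_k$, while $(g_i=v=0)$ has dimension $2$. The remaining loci are symmetric to these. So $(\Phi=0)$ has dimension $3$, and $C_\pi$ is an irreducible complete intersection. It is normal by Condition \ref{cond}(2). Finally, $\nu_k(u)=\nu'_k(v)=1$.
\end{proof}

All threefolds constructed below are covered by quotients of open subsets of the $C_\pi$ by $\mbC^*$, acting with finite stabilizers. The action is free where $x\ne0$ or $\Phi\ne0$, hence in codimension one. On such a threefold a homogeneous element $h$ defines a $\mbQ$-Cartier divisor $\dv(h)\sim(\deg h)A$, where $A=\dv(x)$. The residue form $dx\wedge dy\wedge dz\wedge dt/(st)$ has degree $1$ and generates the canonical module of every $C_\pi$. So $K=-A$ on all these threefolds, with respect to one and the same rational $3$-form. The same holds on $Z$.

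\subsection{Symmetries}

\begin{Def} \label{def:sym}
Let $\mcG$ be the group of graded automorphisms $\sigma$ of $R$ with $\sigma(c)=\kappa c$ and $\sigma(\Phi)=\kappa^2\Phi$ for some $\kappa\in\mbC^*$, modulo the $\mbC^*$ defined by the grading. It permutes the $g_i$ up to scalars, so it acts on $N$. We call $(c,\Phi)$ {\it asymmetric} if $\mcG$ is trivial.
\end{Def}

\begin{Lem} \label{lem:aut}
The group $\Aut(Z)$ is an extension of $\mcG$ by the group $(\mbZ/2\mbZ)^2$ generated by $s\mapsto-s$ and $t\leftrightarrow t'$. A general $(c,\Phi)$ is asymmetric.
\end{Lem}

\begin{proof}
Since $S$ is the anticanonical ring of $Z$, every automorphism comes from a graded automorphism $\sigma$ of $S$. For degree reasons $\sigma$ preserves $R$ and $R[s]$. We have $S=R[s]\oplus R[s](t-t')$ and $(t-t')^2=(s^2+c)^2-4\Phi$. Hence $\sigma(t-t')=\beta(t-t')$ for some $\beta\in\mbC^*$. Comparing the coefficients of the powers of $s$, we get
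\[
\sigma(s)=\alpha s,\quad \beta^2=\alpha^4,\quad \sigma(c)=\alpha^2c,\quad \sigma(\Phi)=\alpha^4\Phi .
\]
Conversely these formulas lift any element of $\mcG$. This proves the first assertion.

In Family 1, an element of $\mcG$ can be written as $x\mapsto x$, $y\mapsto\alpha y$, $z\mapsto\beta z+\gamma xy+\delta x^3$. The maps $\lambda\mapsto(\alpha\lambda-\gamma)/\beta$ and $\mu\mapsto(\mu-\delta)/\beta$ preserve $\{\lambda_i\}$ and $\{\mu_i\}$. For general $g_i$ both are the identity, so the element is trivial.

In Families 2 and 3, an element of $\mcG$ preserves a set of at least ten general points of $\mbP^1_{x,y}$. So we may assume that it fixes $x$ and $y$. After translating $z$ by a quadratic form we have $c=c_0z^3+f_4z+f_6$ with nonzero $f_4,f_6\in\mbC[x,y]$. This forces $z$ to be fixed as well.
\end{proof}

\subsection{Structure of proof} \label{sec:structure}

Consider the polytope
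\[
\mcP=\Big\{\tau\in\mathbb{R}^N \ \Big|\ 0\le\tau_i\le e_i,\ \sum\tau_i=d\Big\}.
\]
Its vertices are the points with at most one coordinate strictly between its bounds. They are of two kinds. In both, $\tau_i=e_i$ on $I$ and $\tau_j=0$ on $J$.
\begin{itemize}
\item A {\it Fano vertex} is given by a triple $(I,k,J)$ with $r_I,r_J>0$. Here $\tau_k=r_I$.
\item A {\it fiber vertex} is given by a partition $N=I\sqcup J$ with $r_I=r_J=0$.
\end{itemize}
In Family 1 the Fano vertices are the triples with $|I|=|J|=3$. In Family 2 they are those with $k=0$ and $|I|=|J|=5$. The numbers of vertices are as follows.
\begin{equation} \label{eq:count}
\begin{array}{c|c|c}
\text{Family}&\text{Fano vertices}&\text{fiber vertices}\\ \hline
1&7\binom63=140&0\\[1mm]
2&\binom{10}5=252&\binom{10}6+\binom{10}4=420\\[1mm]
3&0&\binom{12}6=924
\end{array}
\end{equation}
In Section \ref{sec:models} we attach to each vertex $\tau$ a Mori fiber space $X_\tau$ and a birational map $Z\ratmap X_\tau$. Most of the paper is devoted to the following result.

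\begin{Thm} \label{mainthm2}
Every birational map from $Z$ to a Mori fiber space is the composite of $Z\ratmap X_\tau$ and a square equivalence, for a unique vertex $\tau$ of $\mcP$.
\end{Thm}

Maximal centers are studied in Section \ref{sec:exclFano} for Fano vertices and in Section \ref{sec:exclfib} for fiber vertices. Theorems \ref{mainthm2} and \ref{mainthm} are proved in Section \ref{sec:final}.

\section{Extractions and Mori fiber spaces} \label{sec:models}

\subsection{Extractions at the singular points} \label{sec:extr}

For a nonempty $I\subset N$ with $r_I>0$, we set
\[
U_I=\Spec R[s,u_I^{\pm1}]_0\cong(s^2+c+g_I+g_{N\setminus I}=0)/\mbZ_{r_I},
\]
where the subscript $0$ denotes the part of degree zero. Let $\msp_I\in U_I$ be the origin.

Now let $I$ be nonempty with $r=r_I\ge0$, and choose $i\in I$. Put $I'=I\setminus\{i\}$ and $r'=r_{I'}=r+e_i$. For the triple $\pi=(I',i,N\setminus I)$ we write $w$ and $\ep$ in place of $u$ and $v$. Thus $w=u_{I'}$ has degree $r'$, $\ep=u_I^{-1}$ has degree $-r$, and $C_\pi$ is given by
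\[
\ep w=g_i,\qquad s^2+c+wg_{I'}+\ep g_{N\setminus I}=0.
\]
We define
\[
Y=Y(I,i)=\big(C_\pi\setminus(x=y=z=s=w=0)\big)/\mbC^*=\Proj\bigoplus_{m\ge0}(R_\pi)_m .
\]
The prime divisor $E=(\ep=0)\subset Y$ corresponds to $\nu_i'$. Write $R/(g_i)=\mbC[x,\xi]$, where $\xi$ is $y$ or $z$, and put $b=\deg\xi$. Then
\[
E=(s^2+c+wg_{I'}=0)\subset\mbP(1_x,b_\xi,r'_w,(d/2)_s).
\]
We have $b=2$ if $i\ne0$. If $i=0$, then $b=3$ in Family 1 and $b=1$ in Family 2. If $I'\ne\emptyset$, then the chart $(w\ne0)$ of $Y$ is $U_{I'}$, and $\msp_{I'}$ is the only point of $E$ with $x=\xi=0$.

If $r=0$, then $Y$ is projective over $\mbA^1_\ep$, and $E$ is the fiber over $0$. If $r>0$, then $(R_\pi)_0=R_\pi[\ep^{-1}]_0$. We then obtain a projective morphism $\varphi\colon Y\to U_I$, which contracts $E$ to $\msp_I$ and is an isomorphism elsewhere. For $h$ homogeneous of degree $\delta$, the element $h^r\ep^{\delta}$ has degree zero. This gives the first of the following formulas, and the second is the case $h=x$:
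\begin{equation} \label{eq:pull}
\varphi^*\dv_{U_I}(h)=\dv_Y(h)+\frac{\delta}{r}E,\qquad K_Y=\varphi^*K_{U_I}+\frac1rE.
\end{equation}

Suppose that $I=\{i\}$. Then $x,\xi,s$ are orbifold coordinates at $\msp_I$, which is a terminal point of type $\frac1r(1,b,d/2)$. Explicitly, it is of type $\frac17(1,2,5)$, $\frac18(1,3,5)$, $\frac15(1,2,3)$ or $\frac14(1,1,3)$. Since $x,\xi,s$ are algebraically independent modulo $\ep$, the divisor $E$ is the one in Lemma \ref{lem:known}(2).

\begin{Lem} \label{lem:boundary}
Suppose that $I'\ne\emptyset$ and $b\ge2$. The curve $\Gamma=(x=0)\subset E$ has an integral affine cone, and one of the following holds along $\Gamma\setminus\{\msp_{I'}\}$.
\begin{enumerate}
\item $Y$ is nonsingular with local coordinates $\ep,x,w$, in a chart where $\xi$ and $s$ are constant on $\Gamma$.
\item We have $r'\ge4$. In the orbifold chart $\xi=1$, the functions $\ep,x,s$ are local coordinates, $\mbZ_b$ acts on them with weights $(1,1,b-1)$, and $w+s^2$ is constant on $\Gamma$.
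\end{enumerate}
\end{Lem}

\begin{proof}
Let $b=2$. Then $c\equiv\kappa\xi^{d/2}$ modulo $(x,g_i)$, where $\kappa\ne0$ and $d/2$ is odd. If $I'\ne\{0\}$, then $g_{I'}$ vanishes on $\Gamma$, so $\Gamma=(s^2+\kappa\xi^{d/2}=0)$. We get (1) in the chart where the degree one element $s/\xi^{(d-2)/4}$ equals $1$. If $I'=\{0\}$, then $\Gamma=(s^2+\kappa\xi^{d/2}+w\xi=0)$, and $(r,r')$ is $(5,8)$ or $(3,4)$. This gives (2).

If $b=3$, then $\Gamma=(s^2+w\xi^{|I'|}=0)$, and $(r,r')$ is $(5,7)$ or $(2,4)$. This also gives (2).
\end{proof}

\begin{Lem} \label{lem:terminal}
The variety $Y$ is terminal along $E$. If $r>0$, then $U_I$ is terminal at $\msp_I$.
\end{Lem}

\begin{proof}
We use induction on $|I|$, the case $|I|=1$ being known. By Condition \ref{cond}(2), $Y$ is nonsingular wherever one of $x,y$ has degree one and is nonzero. The other points of $E$ are $\msp_{I'}$ and the points described in Lemma \ref{lem:boundary}. They are terminal. The last assertion follows from \eqref{eq:pull}.
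\end{proof}

Everything in this subsection has a counterpart with $t$ and $t'$, and hence $\nu_i$ and $\nu'_i$, interchanged. We denote the resulting objects by $U'_J$, $\msp'_J$ and $Y'(J,j)$.

\subsection{Fano vertices}

For a Fano vertex $\tau$ with triple $\pi=(I,k,J)$, we set $X_\tau=\Proj R_\pi$. The equation $uv=g_k$ eliminates $y$ or $z$, and $X_\tau$ is one of the following hypersurfaces.
\[
\begin{array}{l|l|c}
\text{Family 1, } k=0 & X_{10}\subset\mbP(1,1,1,3,5) & A^3=2/3\\
\text{Family 1, } k\ne0 & X_{10}\subset\mbP(1,1,2,2,5) & A^3=1/2\\
\text{Family 2} & X_{6}\subset\mbP(1,1,1,1,3) & A^3=2
\end{array}
\]
The charts $(u\ne0)$ and $(v\ne0)$ are $U_I$ and $U'_J$.

\begin{Prop} \label{prop:Fano}
$X_\tau$ is a $\mbQ$-Fano threefold. It is nonsingular outside $\msp_I$, $\msp'_J$ and, in the first case of the table, the $z$-coordinate point $\msq$, which is of type $\frac13(1,1,2)$.
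\end{Prop}

\begin{proof}
By Condition \ref{cond}(2), a singular point other than $\msp_I,\msp'_J$ has nontrivial stabilizer, so all coordinates of degree one vanish there. In the third case there is no such point. In the second case the equation becomes $s^2+\kappa y^5=0$ with $\kappa\ne0$. Then $s$ and $y$ are both nonzero, and the stabilizer is trivial. In the first case the point is $\msq$, and the equation has the form
\begin{equation} \label{eq:q}
z^3\ell+z^2f_4+zf_7+f_{10}+s^2=0,
\end{equation}
where $\ell=u+v+\kappa x$ and $f_m\in\mbC[x,u,\ell]_m$. So $\msq$ is of type $\frac13(1,1,2)$, with coordinates $x,u,s$.

Hence $X_\tau$ is terminal by Lemma \ref{lem:terminal}. By Lemma \ref{lem:cone}, every prime divisor of $X_\tau$ is a divisor on $Z$, so $\Cl(X_\tau)$ is a quotient of $\Cl(Z)$. The image of $D_i$ is $\dv(g_i)$, $\dv(u)$ or $0$. Thus $\Cl(X_\tau)=\mbZ A$.
\end{proof}

\subsection{Fiber vertices}

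Let $\tau$ be a fiber vertex with partition $(I,J)$, so that we are in Family 2 or 3. Then $u=u_I=v_J^{-1}$ has degree zero. Choose $i\in I$ and $j\in J$. The varieties $Y(I,i)\to\mbA^1_{1/u}$ and $Y'(J,j)\to\mbA^1_u$ glue to a variety $X_\tau\to\mbP^1$. It is projective because $A$ is relatively ample. The fibers $F_\infty$ and $F_0$ correspond to $\nu'_i$ and $\nu_j$. The other fibers, which we call {\it ordinary}, are the irreducible sextics
\[
(s^2+c+ug_I+u^{-1}g_J=0)\subset\mbP(1,1,2,3).
\]
Their equations all contain $s^2$ and $z^3$. The generic fiber, and so the square equivalence class, does not depend on $(i,j)$. Let $F$ be the class of a fiber.

\begin{Prop} \label{prop:fib}
$X_\tau/\mbP^1$ is a Mori fiber space in del Pezzo surfaces of degree $1$, and $X_\tau$ is nonsingular along the ordinary fibers. The divisor $A$ is nef, $2A$ is Cartier, and $A^3\le2$.
\end{Prop}

\begin{proof}
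Stabilizers are trivial on ordinary fibers, so $X_\tau$ is nonsingular there. It is terminal by Lemma \ref{lem:terminal}. As above, $\Cl(X_\tau)$ is a quotient of $\Cl(Z)$. We have $D_i\sim e_iA-F$, $D_j=F_0$ and $D_m\sim e_mA$ for $m\in I\setminus\{i\}$, and the other $D_m$ are contracted. So $\Cl(X_\tau)=\mbZ A\oplus\mbZ F$, which proves the first assertion.

The common zeros of $x,y,z$ are the two points $\msp_{I\setminus\{i\}}\notin D_i$ and $\msp'_{J\setminus\{j\}}\notin D'_j$. Their stabilizers have orders $e_i,e_j\le2$. Hence $A$ is nef and $2A$ is Cartier. Choose $f\in\{x,z\}$ with $(f,g_i,g_j)=(x,y,z)$ as ideals. Then $(f=0)\cap D_i\cap D_j'=\emptyset$, so $A\cdot(e_iA-F)\cdot(e_jA-F)=0$. Since $A^2\cdot F=1$, we get $A^3=1/e_i+1/e_j\le2$.
\end{proof}

\section{Excluding maximal centers} \label{sec:exclFano}

\subsection{The points $\msp_I$}

We use the notation of Section \ref{sec:extr}, where $r=0$ is allowed, and fix an integer $n>0$. The convexity argument in the next proof is familiar from computations of log canonical thresholds on del Pezzo surfaces, as in \cite{Che}.

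\begin{Lem} \label{lem:E}
Suppose that $I'\ne\emptyset$. Let $h\in R_\pi$ be homogeneous of degree $\delta\le n$ and not divisible by $\ep$, and put $D=\frac1n\dv_Y(h)$. Let $\msp\in E\setminus\{\msp_{I'}\}$. Then no maximal center of $(Y,D)$ contained in $E$ passes through $\msp$. If $b\ge2$ and $r'\ge2$, then $(Y,D)$ is canonical near $\msp$.
\end{Lem}

\begin{proof}
Let $f\ne0$ be the class of $h$ in $R_\pi/(\ep)$.

{\it Case 1: $b\ge2$ and $x(\msp)=0$.} Write $f=x^\alpha f_1$ with $f_1\notin(x)$, and use Lemma \ref{lem:boundary}. In its case (1), $f_1|_\Gamma$ is a nonzero polynomial in $w$ of degree at most $\delta-\alpha$. So $\mult_{\msp}h\le\delta$.

In its case (2), $f_1|_\Gamma$ is a nonzero polynomial in $s$. Its degree is at most $(\delta-\alpha)/2$, since $\deg s\ge3$ and $\deg w\ge4$. At a nonsingular point we again get $\mult_{\msp}h\le\delta$. At the quotient point, the expansion of $h$ contains a monomial $x^\alpha s^\beta$ with $\alpha+2\beta\le\delta$. So its order for the weights $\frac1b(1,1,b-1)$ is at most $n/b$. By Lemma \ref{lem:known}(1) and (2), the pair is canonical near $\msp$.

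{\it Case 2: $b\ge2$, $r'\ge2$ and $x(\msp)\ne0$.} Set $x=1$. Then $E$ is a double cover of the $(\xi,w)$-plane. The norm of $f$ is a nonzero polynomial of weighted degree at most $2\delta$, hence of ordinary degree at most $\delta$. Restrict it to a general line through the image of $\msp$. Its order there is the sum of the orders of $f$ on the branches lying above, so it is at least $\mult_{\msp}h$. Hence $\mult_{\msp}h\le\delta$, and the pair is canonical near $\msp$.

{\it Case 3: the remaining points.} Either $b=2$, $r'=1$ and $x(\msp)\ne0$, or else $b=1$ and $r'\ge2$. We are in Family 2 or 3, and exactly two coordinates of $E$ have degree one. Let $\Gamma=(\ell=0)\subset E$ be the member of their pencil through $\msp$. We have $\Gamma^2=2/(br')\le1$.

If $r'=1$, then in the chart $x=1$ the polynomial $g_{I'}$ is a nonzero multiple of $1$ or of $z$. By Condition \ref{cond}(4), $E$ is nonsingular at $\msp$ and the cubic $c+w(\msp)g_{I'}$ in $z$ has no triple root. So $\Gamma$ is integral with at worst a node at $\msp$.

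If $b=1$ and $\ell\nmid g_{I'}$, then $\Gamma$ is integral and nonsingular at $\msp$. If $b=1$ and $\ell\mid g_{I'}$, then $\Gamma=(s^2+c_3x^6=0)$ is a union of two curves $L\ni\msp$ and $L'\not\ni\msp$, and it is nonsingular at $\msp$.

In all these cases $E$ is nonsingular at $\msp$ and $(E,\Gamma)$ is log canonical at $\msp$. Write $f=\ell^\alpha f_1$ with $f_1\notin(\ell)$, and put $\delta_1=\delta-\alpha$. If $\delta_1>0$, put $\Delta=\frac1{\delta_1}\dv_E(f_1)$, and otherwise put $\Delta=0$. Then $D|_E=\frac\alpha n\Gamma+\frac{\delta_1}n\Delta$. By convexity and Lemma \ref{lem:known}(3), it suffices to show that $(E,\Delta)$ is log canonical at $\msp$.

If $\Delta$ does not contain the component of $\Gamma$ through $\msp$, then intersecting with that component gives $\mult_{\msp}\Delta\le\Gamma^2\le1$, and we are done. Otherwise $\Gamma=L+L'$ and $\Delta=\beta L+\Delta'$, where $\Delta'$ contains neither $L$ nor $L'$. Then $(\Delta'\cdot L)_{\msp}\le\Delta'\cdot\Gamma\le1$. By inversion of adjunction it remains to prove that $\beta\le1$.

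Set $x=1$ and substitute $w=-(s^2+c)/g_{I'}$. We get $f_1=\ell^{-m}Q$, where $Q\in\mbC[\ell]_{(\ell)}[s]$ and $Q|_{\ell=0}\ne0$. Since $r'\ge2$, we have $\deg_sQ\le\delta_1$. As $\ell$ is a simple factor of $g_{I'}$, the curves $L$ and $L'$ correspond to the blowups of the two points $\ell=s^2+c_3=0$ of the $(\ell,s)$-plane. Let $\mu$ and $\mu'$ be the multiplicities of $Q$ at these points. Then $0=\ord_{L'}f_1=\mu'-m$, so $m\ge0$. Hence $\ord_Lf_1=\mu-m\le\mu\le\delta_1$, that is, $\beta\le1$.
\end{proof}

\begin{Prop} \label{prop:local}
Let $I\ne\emptyset$ and $r_I>0$. Let $h\in R[s,u_I^{\pm1}]$ be a nonzero homogeneous element such that
\[
\deg h\le n\qquad\text{and}\qquad\nu'_j(h)\le0\quad\text{for all } j\in I.
\]
Then $\msp_I$ is not a maximal center of $(U_I,\frac1n\dv(h))$. In Family $1$, and whenever $0\notin I$, the pair is canonical near $\msp_I$.
\end{Prop}

\begin{proof}
We use induction on $|I|$. Choose $i\in I$ for which $\gamma=\nu_i'(h)$ is largest, and let $Y=Y(I,i)$. The element $\hat h=\ep^{-\gamma}h$ defines the same divisor on $U_I$ as $h$. It lies in $R_\pi[\ep^{-1}]$ and has order zero along $(\ep=0)$. So it lies in $R_\pi$ and is not divisible by $\ep$. Its degree is $\delta=\deg h+r\gamma\le n$.

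If $I=\{i\}$, the assertion follows from \eqref{eq:pull} and Lemma \ref{lem:known}(2). Suppose that $I'\ne\emptyset$. For $j\in I'$ we have $\nu'_j(\ep)=1$, hence
\[
\nu_j'(\hat h)=\nu_j'(h)-\gamma\le0.
\]
So the induction hypothesis applies to $\hat h$ at $\msp_{I'}$, and Lemma \ref{lem:E} applies at the other points of $E$. Therefore $(Y,\frac1n\dv(\hat h))$ has no maximal center contained in $E$. In Family 1, and whenever $0\notin I$, we have $b\ge2$ and $r'\ge2$, so this pair is canonical near $E$. Both assertions now follow from
\[
K_Y+\frac1n\dv_Y(\hat h)=\varphi^*\Big(K_{U_I}+\frac1n\dv(h)\Big)+\frac{n-\delta}{nr}E. \qedhere
\]
\end{proof}

\subsection{The $\mbQ$-Fano threefolds}

\begin{Prop} \label{prop:exclFano}
Let $X=X_\tau$ for a Fano vertex with triple $\pi=(I,k,J)$. Let $\mcM\subset|nA|$ be a movable linear system whose general member is defined by $h\in R_\pi$. Suppose that $\nu_i'(h)\le0$ for $i\in I$ and $\nu_j(h)\le0$ for $j\in J$. Then $(X,\frac1n\mcM)$ is canonical.
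\end{Prop}

\begin{proof}
{\it Singular points.} By Proposition \ref{prop:local}, the pair is canonical near $\msp_I$ and $\msp_J'$. Consider $\msq$ and set $z=1$. By \eqref{eq:q}, the Kawamata blowup gives orders $\frac13,\frac13,\frac43$ to $x,u,\ell$, and their initial forms $x$, $u$, $-s^2-f_4(x,u,0)$ are algebraically independent. The norm of $h$ for $s\mapsto-s$ is a form of degree $2n$ in $x,u,\ell,z$. It is not divisible by $\ell$, since $\mcM$ is movable. So it contains a monomial in $x,u,z$, and its order is at most $2n/3$. The valuation is invariant under $s\mapsto-s$, so $h$ has order at most $n/3$. By Lemma \ref{lem:known}(2) the pair is canonical near $\msq$.

Any maximal center therefore lies in the nonsingular locus, where we argue as in \cite{IM,CPR}. Let $B=M_1\cdot M_2$ for general $M_1,M_2\in\mcM$.

{\it Nonsingular points.} The variety $X$ is a double cover of $\mbP(1,1,1,3)$, $\mbP(1,1,2,2)$ or $\mbP^3$. So $|aA|$ is free and defines a finite morphism, for $a=3,2,1$ respectively. Intersecting with a general member through $\msp$ gives $\mult_{\msp}B\le an^2A^3\le2n^2$. By Lemma \ref{lem:known}(4), $\msp$ is not a maximal center.

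{\it Curves.} Let $\Gamma$ be a curve which is a maximal center, so that $m=\mult_\Gamma\mcM>n$. Then $n^2A^3=A\cdot B\ge m^2A\cdot\Gamma$, and $A\cdot\Gamma$ is a positive integer. Hence $X$ is a sextic double solid and $A\cdot\Gamma=1$. The curve $\Gamma$ maps isomorphically to a line, and it is cut out by two linear forms and one form of degree $3$. On the blowup of $\Gamma$, with exceptional divisor $G$, the divisor $3A-G$ is therefore nef. Using $A^2\cdot G=0$, $A\cdot G^2=-1$ and $G^3=1$, we get
\[
0\le(3A-G)\cdot(nA-mG)^2=6n^2-2nm-4m^2<0,
\]
a contradiction.
\end{proof}

\section{Maximal centers on the del Pezzo fibrations} \label{sec:exclfib}

Let $X=X_\tau$ for a fiber vertex. Let $\mcM\subset|nA+lF|$ be a movable linear system with $n>0$ and $l\ge0$. In this section we assume that $(X,\frac1n\mcM)$ has no maximal center contained in $F_0\cup F_\infty$. We bound the remaining ones by Pukhlikov's method \cite{Puk98}. Nonsingular fibrations of a similar type, which have a second structure given by a flop, were treated by Grinenko \cite{Gri}.

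Let $B=M_1\cdot M_2$ for general $M_1,M_2\in\mcM$. By Proposition \ref{prop:fib},
\begin{equation} \label{eq:B}
F\cdot B=n^2,\qquad 2A\cdot B\le4n^2+4nl.
\end{equation}

\subsection{Curves}

\begin{Lem} \label{lem:curves}
No curve on $X$ is a maximal center.
\end{Lem}

\begin{proof}
Suppose that $\mult_\Gamma\mcM>n$. If $\Gamma$ is horizontal, this contradicts $F\cdot B=n^2$. If $\Gamma$ lies in an ordinary fiber, then $A\cdot\Gamma\ge1$, which contradicts $A\cdot M_1\cdot F=n$.
\end{proof}

\subsection{Nonsingular points}

\begin{Lem} \label{lem:sesh}
If a point $\msp$ is a maximal center, then $\mult_{\msp}B\le2A\cdot B$.
\end{Lem}

\begin{proof}
The point lies in an ordinary fiber $F$. Let $C\subset F$ be a curve through $\msp$ cut out by a linear form in $x,y$. It is an integral Weierstrass cubic, and $C^2=1$. Suppose that $s(\msp)\ne0$. Then $C$ and $F$ are nonsingular at $\msp$. Writing $M_1|_F=\alpha C+\Delta$ with $C\not\subset\operatorname{Supp}\Delta$, we get $\mult_{\msp}M_1\le\alpha+\Delta\cdot C=n$, which is impossible. Hence $s(\msp)=0$, and so $x$ and $y$ do not both vanish at $\msp$.

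Since $A$ is nef, it suffices to show that $\mult_{\msp}\Gamma\le2A\cdot\Gamma$ for every irreducible curve $\Gamma\ni\msp$. Let $\bar\msp$ be the image of $\msp$ in $\Proj R=\mbP(1,1,2)$. If $\Gamma$ is not mapped to $\bar\msp$, some element of $R_2$ vanishes at $\msp$ but not on $\Gamma$, and we are done.

Otherwise choose a linear form $\ell$ with $\ell(\bar\msp)\ne0$ and set $\ell=1$. Then $\Gamma$ lies in the closure of the curve
\[
s^2+c(\bar\msp)+a u+a'u^{-1}=0,\qquad a=g_I(\bar\msp),\quad a'=g_J(\bar\msp).
\]
If $a=a'=0$, then $z$ and a linear $g_m$ vanish at $\bar\msp$. Then $c(\bar\msp)\ne0$ by Condition \ref{cond}(4), contrary to $s(\msp)=0$. So $(a,a')\ne(0,0)$ and the curve is integral. It is nonsingular if $aa'=0$, and it has multiplicity at most $2$ in any case.

If $a\ne0$, then $s/\ell^3$ has a pole on $\Gamma$ over $u=\infty$, so $\Gamma$ meets $\dv(\ell)\sim A$ in $F_\infty$. Likewise it meets $\dv(\ell)$ in $F_0$ if $a'\ne0$. Since $2A$ is Cartier, each of these points contributes at least $1$ to $2A\cdot\Gamma$. This proves the inequality.
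\end{proof}

Let $p\colon W\to X$ be a resolution on which the birational transform $\mcM_W$ is free, and write
\[
K_W+\tfrac1n\mcM_W=p^*\big(K_X+\tfrac1n\mcM\big)+\sum b_GG,
\]
where $G$ runs over the exceptional divisors. By Lemma \ref{lem:curves}, each $G$ with $b_G<0$ lies over a point of an ordinary fiber. Let $F_1,\dots,F_m$ be the fibers which occur. Let $\kappa_a>0$ be the maximum of $-b_G/\ord_GF_a$ over the divisors $G$ with center in $F_a$.

\begin{Prop} \label{prop:exclfib}
We have $\sum\kappa_a\le l/n$.
\end{Prop}

\begin{proof}
We may assume that $m\ge1$. Let $\msp_a$ be the center of a divisor computing $\kappa_a$, and let $B_a$ be the part of $B$ in $F_a$. The rest of $B$ has multiplicity at most $F\cdot B=n^2$ at $\msp_a$. Lemma \ref{lem:PC} gives
\[
\mult_{\msp_a}B\ge(4+4\kappa_a)n^2,\qquad \mult_{\msp_a}B_a\ge(3+4\kappa_a)n^2.
\]
If $m=1$, the first inequality, Lemma \ref{lem:sesh} and \eqref{eq:B} give $\kappa_1\le l/n$. Let $m\ge2$. On $F_a$ the system $|2A|$ is free and defines a finite morphism, so $\mult_{\msp_a}B_a\le2A\cdot B_a$. Since $A$ is nef, we obtain
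\[
6n^2+4n^2\sum\kappa_a\le2A\cdot B\le4n^2+4nl. \qedhere
\]
\end{proof}

\section{Mori fiber structures and the birational automorphism group} \label{sec:final}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Let $Z\ratmap V$ be a birational map to a Mori fiber space $\psi\colon V\to T$. Choose a very ample divisor $H\sim-n'K_V+\psi^*H_T$, with $n'>0$ and $H_T$ ample on $T$. Let $\mcM$ denote the birational transform of $|H|$ on any of our models.

{\it Step 1: choice of the vertex.} By Condition \ref{cond}(3), $\mcM$ is cut out on $Z\setminus(\Phi=0)$ by a vector space $\mcH\subset S[\Phi^{-1}]$ of homogeneous elements of the same degree. For a general $h\in\mcH$, consider the affine function
\[
\theta(\tau)=\deg h-\sum_{i\in N}\big(\tau_i\,\nu_i(h)+(e_i-\tau_i)\,\nu_i'(h)\big)
\]
on $\mcP$. It is unchanged when $\mcH$ is multiplied by a power of $t$ or of some $g_i$. Let $\tau$ be a vertex at which $\theta$ is minimal.

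Suppose that $\tau$ is a Fano vertex with triple $\pi=(I,k,J)$. Multiplying first by powers of $t$ and $g_k$, and then by powers of the other $g_i$, we arrange that
\[
\nu_i(h)=0\quad(i\in I\cup\{k\}),\qquad\nu_j'(h)=0\quad(j\in J\cup\{k\}).
\]
By Lemma \ref{lem:cone}, $\mcH$ then lies in $R_\pi$ and defines $\mcM\subset|nA|$ on $X=X_\tau$, where $n=\deg h$. For $i\in I$ we can decrease $\tau_i$ and increase $\tau_k$ slightly within $\mcP$. So minimality gives $\nu_i'(h)\le0$. Similarly $\nu_j(h)\le0$ for $j\in J$. By Proposition \ref{prop:exclFano}, $(X,\frac1n\mcM)$ is canonical.

Suppose that $\tau$ is a fiber vertex with partition $(I,J)$. We arrange that $\nu_i(h)=0$ on $I$ and $\nu'_j(h)=0$ on $J$. Multiplying by a power of $u_I$, we also arrange that $\max_{i\in I}\nu_i'(h)=0$. Put $l=-\max_{j\in J}\nu_j(h)$, and construct $X=X_\tau$ with indices $i,j$ attaining these maxima. Decreasing $\tau_i$ and increasing $\tau_j$ shows that $l\ge0$. The system $\mcM$ is defined by $\mcH$ on $Y(I,i)$ and by $u_I^l\mcH$ on $Y'(J,j)$. Hence $\mcM\subset|nA+lF|$ with $n=\deg h$, and $n>0$ because $\mcM$ defines a birational map. By Lemma \ref{lem:E}, and Proposition \ref{prop:local} applied to $I\setminus\{i\}$, there is no maximal center in $F_\infty$. The same argument with $u_I^lh$ applies to $F_0$. So Proposition \ref{prop:exclfib} holds.

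{\it Step 2: the Noether--Fano argument} (cf.\ \cite{Corti1}). Take a common resolution $p\colon W\to X$, $q\colon W\to V$, and define the $b_G$ as in Section \ref{sec:exclfib}. For a Fano vertex, put $\Theta=\sum b_GG$. For a fiber vertex, put $\Theta=\sum b_GG+\sum\kappa_ap^*F_a$. In both cases $\Theta$ is effective, and
\begin{align}
K_W+\tfrac1n\mcM_W&\sim_{\mbQ}\Theta+\big(\tfrac ln-\textstyle\sum\kappa_a\big)p^*F, \label{eq:X}\\
K_W+\tfrac1{n'}\mcM_W&\sim_{\mbQ}\Xi+\tfrac1{n'}q^*\psi^*H_T. \label{eq:V}
\end{align}
The last term of \eqref{eq:X} is absent for a Fano vertex. Since $V$ is terminal, $\Xi$ is effective and its components are exactly the $q$-exceptional divisors. Both right-hand sides are $\mbQ$-linearly equivalent to effective divisors. Pushing \eqref{eq:X} to $V$ and restricting to a general fiber gives $n'\ge n$. Pushing \eqref{eq:V} to $X$ gives $n\ge n'$ in the same way. So $n=n'$, and the two right-hand sides are $\mbQ$-linearly equivalent.

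We now use two standard facts. An effective exceptional divisor is the only effective member of its $\mbQ$-linear equivalence class. And, by $\mbQ$-factoriality, $p$ and $q$ have $\rho(W)-\rho(X)$ and $\rho(W)-\rho(V)$ exceptional divisors.

Let $\tau$ be a Fano vertex. Then $\Theta$ is $p$-exceptional, so $T$ is a point and $\Theta=\Xi$. Every $q$-exceptional divisor is thus $p$-exceptional, and their numbers agree. So $X\ratmap V$ is an isomorphism in codimension one. It is an isomorphism because $-K_X$ and $-K_V$ are ample.

Let $\tau$ be a fiber vertex. If $T$ is a point, then $\sum\kappa_a=l/n$ and $\Theta=\Xi$, which has $\rho(W)-1$ components. But $\Theta$ is supported on the $\rho(W)-2$ exceptional divisors of $p$ and the proper transforms of the $m$ irreducible fibers $F_a$. For each $a$ it omits the divisor computing $\kappa_a$. So it has at most $\rho(W)-2$ components, a contradiction.

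Hence $\dim T>0$. By \eqref{eq:V}, the ratios of sections of multiples of $K_W+\frac1n\mcM_W$ generate $\mbC(T)$. They lie in $\mbC(u_I)$, because $K_X+\frac1n\mcM\sim_{\mbQ}\frac lnF$. As $\mbC(T)$ is algebraically closed in $\mbC(V)$, we get $\mbC(T)=\mbC(u_I)$. On the generic fiber of $W$, the divisors $\Theta$ and $\Xi$ are exceptional and $\mbQ$-linearly equivalent, hence equal. The generic fibers of $X$ and $V$ are del Pezzo surfaces of Picard number one. The argument used for a Fano vertex shows that the map between them is an isomorphism.

{\it Step 3: uniqueness.} The divisor $D_i$ appears as a divisor on the generic fiber of $X_\tau$ (which is $X_\tau$ itself for a Fano vertex) if and only if $\tau_i>0$. Likewise $D_i'$ appears if and only if $\tau_i<e_i$. These data determine the vertex.
\end{proof}

\begin{Thm} \label{thm:orbits}
Under Condition \ref{cond} we have $\Bir(Z)=\Aut(Z)$. The birational Mori fiber structures of $Z$ correspond bijectively to the orbits of $\mcG\times\mbZ/2\mbZ$ on the vertices of $\mcP$, where $\mbZ/2\mbZ$ acts by $\tau_i\mapsto e_i-\tau_i$.
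\end{Thm}

\begin{proof}
By Theorem \ref{mainthm2}, $\Bir(Z)$ acts on the vertices by composition, and its orbits are the birational Mori fiber structures. It therefore preserves the set $\Sigma$ of divisorial valuations which appear as divisors on the generic fiber of some $X_\tau$.

We claim that $\Sigma$ is the set of prime divisors of $Z$. One inclusion is Lemma \ref{lem:cone}. Each $D_i$ and $D_i'$ lies in $\Sigma$ by Step 3 above. Any other prime divisor $D$ of $Z$ is a divisor on every $X_\tau$. This settles Families 1 and 2, which have Fano vertices. In Family 3, suppose that $D$ is vertical on every $X_\tau$. Then $t/g_I$ is a nonzero constant on $D$ whenever $|I|=6$. So all $g_i/g_1$ and $t/g_1^6$ are constant on $D$, which forces $\dim D\le1$. The claim follows.

Thus every birational self-map of $Z$ is an isomorphism in codimension one. It is biregular since $-K_Z$ is ample. By Lemma \ref{lem:aut} and Step 3, $\Aut(Z)$ acts on the vertices as stated: $s\mapsto-s$ acts trivially, and $t\leftrightarrow t'$ interchanges $D_i$ and $D_i'$.
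\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The threefolds in (1) and (2) are $X_\tau$ for Fano vertices with $k=0$, and the threefold in (3) is $Z$. By Proposition \ref{prop:general} and Lemma \ref{lem:aut}, Condition \ref{cond} holds and $\mcG$ is trivial. The involution $\tau_i\mapsto e_i-\tau_i$ interchanges $I$ and $J$, so it fixes no vertex. By Theorem \ref{thm:orbits} and \eqref{eq:count}, the numbers of structures are $70$, $126+210=336$ and $462$. In Family 1, exactly $\frac12\binom63=10$ of them have $k=0$. Finally, $\Bir(Z)=\Aut(Z)\cong(\mbZ/2\mbZ)^2$.
\end{proof}

\end{document}
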